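\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\cF}{\mathcal{F}}

\title[Smoothing at the optimal rate]{Smoothing of $m$-subharmonic functions at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32W50, 35B65}
\keywords{$m$-subharmonic function, Richberg theorem, envelope, complex Hessian equation, H\"older continuity}

\begin{document}

\begin{abstract}
On any Hermitian manifold, Richberg's theorem for $m$-subharmonic functions is shown to hold with the error and derivative bounds that convolution gives in $\mathbb{C}^n$. The proof rests on an estimate for envelopes which is linear in the Hessian of the obstacle on the contact set. The same estimate gives the optimal H\"older exponent for the complex Hessian equation with $L^p$ density on compact Hermitian manifolds.
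\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$ with a Hermitian form $\beta$ and the associated distance $d$. Let $1\leq m\leq n$ and $dd^c=i\partial\bar\partial$. For a real $(1,1)$-form $\eta$ put $H_k(\eta)=\eta^k\wedge\beta^{n-k}/\beta^n$. Let $\tr\eta$ and $|\eta|$ be the sum and the largest modulus of its eigenvalues with respect to $\beta$. At each point we have the convex cone
$$\Gamma=\{\eta:\ H_k(\eta)>0\text{ for }k=1,\ldots,m\}.$$
Let $\omega$ be a smooth real $(1,1)$-form, not necessarily closed. An upper semicontinuous function $u$ is \emph{$\omega$-$m$-subharmonic} if $(\omega+dd^c\varphi)(x)\in\bG$ whenever $\varphi$ is $\mathcal{C}^2$ and $u-\varphi$ has a finite local maximum at $x$. This is the viscosity form of the usual definition (compare \cite[Lemma 7]{p}). We call $u$ \emph{strictly} $\omega$-$m$-subharmonic if, for each $\varphi\in\mathcal{C}_0^\infty(M)$, the function $u+\varepsilon\varphi$ is $\omega$-$m$-subharmonic for small $\varepsilon\geq0$. For smooth $u$ this means $\omega+dd^cu\in\Gamma$. When $\omega=0$ we omit it.

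Pli\'s \cite{p} proved that on a compact K\"ahler manifold continuous $\omega$-$m$-subharmonic functions are uniform limits of smooth ones. He also proved a version for strictly $m$-subharmonic functions on noncompact manifolds. Decreasing approximation of discontinuous functions is due to Lu and Nguyen \cite{ln}. Hermitian metrics were treated in \cite{kn,gn}, and general convex subequations in \cite{hlp}. These results do not relate the error to the size of the derivatives of the approximating function.

The quantitative results known to us use sup-convolutions, which are not smooth. Cheng and Xu \cite{cx} obtained polynomial rates on compact K\"ahler manifolds with nonnegative bisectional curvature, and raised the problem of removing this assumption. The sup-convolution of Chu and Liu \cite[Proposition 3.3]{cl} has $L^1$ error $O(\varepsilon^{1/4})$ and a loss of positivity $O(1/|\log\varepsilon|)$.

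Our main theorem has no curvature or K\"ahler assumption and no loss of positivity. Write
$$\kappa(\delta)=\sup\{|u(x)-u(y)|:\ d(x,y)\leq\delta\}.$$

\begin{thr}\label{main}
Let $M$ be compact and let $\omega\in\Gamma$ everywhere. Let $u\in\mathcal{C}(M)$ be $\omega$-$m$-subharmonic with $\osc u\leq R$. For every $\delta\in(0,1]$ there is a strictly $\omega$-$m$-subharmonic $\psi\in\mathcal{C}^\infty(M)$ such that
\begin{equation}\label{rate}
u\leq\psi\leq u+C\kappa(\delta),\qquad|\nabla^k\psi|\leq C_k\,\frac{\kappa(\delta)}{\delta^k}\quad\text{for all }k\geq1.
\end{equation}
The constants depend only on $M,\beta,\omega,R$ and, for $C_k$, on $k$.
\end{thr}

Up to constants this is optimal for every $u$ and every $\delta$: if $|\psi-u|\leq\varepsilon$ and $|\nabla\psi|\leq\varepsilon/\delta$, then $\kappa(\delta)\leq3\varepsilon$. There are versions for noncompact manifolds and for discontinuous functions.

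\begin{thr}\label{local}
Let $u\in\mathcal{C}(M)$ be strictly $m$-subharmonic, let $\Omega\Subset\Omega'\Subset M$ be open, and let $\kappa$ be the modulus of continuity of $u|_{\Omega'}$. For all small $\delta>0$ there is a strictly $m$-subharmonic $\psi\in\mathcal{C}^\infty(\Omega)$ which satisfies \eqref{rate} on $\Omega$, with constants independent of $\delta$.
\end{thr}

\begin{thr}\label{bounded}
Let $M$ be compact, let $\omega\in\Gamma$ everywhere, and let $u$ be a bounded $\omega$-$m$-subharmonic function with $\osc u\leq R$. There are smooth strictly $\omega$-$m$-subharmonic functions $\psi_k$ decreasing to $u$ such that
$$\int_M(\psi_k-u)\beta^n\leq C2^{-k},\qquad|\partial\psi_k|^2+|dd^c\psi_k|\leq C2^k,$$
where $C=C(M,\beta,\omega,R)$.
\end{thr}

These theorems come from an estimate for the envelope
$$P_\omega(h)=\sup\{\varphi:\ \varphi\text{ is $\omega$-$m$-subharmonic and }\varphi\leq h\}.$$

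\begin{thr}\label{env}
Let $M$ be compact, let $\omega-\tau\beta\in\bG$ for some $\tau>0$, and let $h\in\mathcal{C}^\infty(M)$ with $\osc h\leq R$. Then $P_\omega(h)$ is the uniform limit of smooth strictly $\omega$-$m$-subharmonic functions $v_j$ such that
$$|\partial v_j|^2+|dd^cv_j|\leq C\Big(1+\max_{\{P_\omega(h)=h\}}|\omega+dd^ch|\Big).$$
Here $C$ depends only on $M,\beta,\tau,R$ and an upper bound for $\|\omega\|_{\mathcal{C}^2}$.
\end{thr}

Chu and McCleerey \cite{cm} proved that such envelopes are $\mathcal{C}^{1,1}$. What matters here is the form of the bound: it is linear, and it involves derivatives of $h$ only on the contact set. Its proof combines Berman's penalization \cite{be} (used for $m$-subharmonic functions in \cite{ln}), the second order estimate of Hou, Ma and Wu \cite{hmw} (see \cite{sz,zh} for Hermitian metrics), and the blow-up argument of Dinew and Ko\l odziej \cite{dk2}.

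Theorem \ref{env} also applies to the Hessian equation. For $n/m<p\leq\infty$ put
$$\alpha(p)=\min\Big\{2-\frac{2n}{mp},\ \frac2m\Big(1-\frac1p\Big)\Big\}.$$
The two expressions agree at $p=(n-1)/(m-1)$.

\begin{thr}\label{holder}
Let $M$ be compact, $2\leq m\leq n$ and $n/m<p\leq\infty$. Let $u\in\mathcal{C}(M)$ be a $\beta$-$m$-subharmonic weak solution of
$$(\beta+dd^cu)^m\wedge\beta^{n-m}=f\beta^n,\qquad f\in L^p(M).$$
\begin{itemize}
\item[(i)] For $0<\alpha<\alpha(p)$ we have $|u(x)-u(y)|\leq Cd(x,y)^\alpha$, where $C$ depends only on $M,\beta,p,\alpha$ and an upper bound for $\|f\|_{L^p}$.
\item[(ii)] If $p=\infty$ and $m\geq3$, this also holds for $\alpha=\alpha(\infty)=2/m$. If $p=\infty$ and $m=2$, then $\kappa(\delta)\leq C\delta\log(2/\delta)$ for $\delta\leq1$.
\item[(iii)] On every compact K\"ahler manifold $(M,\beta)$ and for every $\alpha\in(\alpha(p),1]$ there is such a pair $u,f$ with $u\notin\mathcal{C}^{0,\alpha}(M)$.
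\end{itemize}
\end{thr}

Continuous solutions exist after multiplying $f\geq0$, $f\not\equiv0$, by a suitable constant \cite{dk1,kn}, and bounded solutions are continuous \cite{fa}. For $1<m<n$ the best earlier H\"older estimate on compact manifolds that we know of is that of \cite{cx}. It requires a K\"ahler metric of nonnegative bisectional curvature and $\alpha<\frac{mp-n}{2(mp-n+mpn)}$. For $m=n$ and $\beta$ K\"ahler, part (i) was recently proved by Hu and Zhou \cite{hz} by means of the K\"ahler--Ricci flow; they report that McCleerey has also announced it. Part (iii) is known for $m=n$, by examples going back to \cite{p0,gkz}. We do not decide the endpoint $\alpha=\alpha(p)$ for finite $p$.

\section{Proof of Theorem \ref{env}}

In this section $M$, $\omega$, $\tau$ are as in Theorem \ref{env}, and $R\geq1$. We write $\omega_h=\omega+dd^ch$ and $F=H_m^{1/m}$.

We use the following standard facts (see \cite{ga,b,sz}). The cone $\bG$ contains the semipositive forms, and
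\begin{equation}\label{garding}
\eta_1\wedge\ldots\wedge\eta_m\wedge\beta^{n-m}\geq0\quad\text{for }\eta_1,\ldots,\eta_m\in\bG.
\end{equation}
On $\bG$ the function $F$ is concave and homogeneous of degree one. It vanishes on $\partial\Gamma$, and $F(\beta)=1$. Let $\eta\in\Gamma$ be diagonal in a unitary basis, with eigenvalues $\lambda_1\geq\ldots\geq\lambda_n$. Put $F^k=\partial F/\partial\lambda_k$ and $\cF=\sum F^k$. Then $0<F^1\leq\ldots\leq F^n$ and
\begin{equation}\label{facts}
\sum F^k\lambda_k=F(\eta),\qquad\cF\geq1,\qquad\sum F^k\omega_{k\bar k}\geq\tau\cF.
\end{equation}
The second derivative of $F$ in the direction of a Hermitian matrix $Y$ satisfies
\begin{equation}\label{concave}
-F''(Y,Y)\geq\sum_{k,l:\ \lambda_k\neq\lambda_l}\frac{F^k-F^l}{\lambda_l-\lambda_k}|Y_{k\bar l}|^2.
\end{equation}

We study the equation
\begin{equation}\label{pen}
F(\omega_v)=G:=e^{j(v-h)},\qquad\omega_v\in\Gamma.
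\end{equation}
The next lemma is the Hou--Ma--Wu estimate, arranged so that the constant does not depend on $j$ or $h$.

\begin{lm}\label{second}
There is $j_0=j_0(M,\beta,\tau,\|\omega\|_{\mathcal{C}^2})$ with the following property. Let $j\geq j_0$, let $v$ be a smooth solution of \eqref{pen} with $\osc v\leq R$, and let $N\geq1+\sup|\partial v|^2$. Suppose that at every point of $M$ at least one of the conditions
$$\text{\rm(a)}\ \ |\omega_h|\leq N\ \text{ and }\ |\partial h|^2\leq N,\qquad\quad\text{\rm(b)}\ \ jG(|\omega_h|+|\partial h|^2)\leq1$$
holds. Then $|dd^cv|\leq C_1N$, where $C_1=C_1(M,\beta,\tau,\|\omega\|_{\mathcal{C}^2},R)$.
\end{lm}

\begin{proof}
In this proof $C$ and the constants in $O(\cdot)$ depend only on $M$, $\beta$ and $\|\omega\|_{\mathcal{C}^2}$. Adding the same constant to $v$ and $h$, we assume $0\leq v\leq R$. Let $A\geq1$ be a constant to be chosen, and put
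$$j_0=4A,\qquad a=\frac1{24},\qquad\theta=\frac1{36AR},\qquad\chi(s)=-2As+\frac{As^2}{2R}.$$
On $[0,R]$ we have $-2A\leq\chi'\leq-A$ and $\chi''=A/R$. Let $\eta=\omega_v$ and $Q=|\partial v|^2$. Let $x_0$ be a maximum point of
$$\log\lambda_1(\eta)+aQ/N+\chi(v),$$
and put $\lambda=\lambda_1(\eta(x_0))$. Since $\tr\eta>0$, we have $|\eta|\leq n\lambda_1(\eta)$. So it is enough to bound $\lambda/N$, and we may assume $\lambda\geq4N$ and $\theta\lambda^2\geq1$.

Choose holomorphic coordinates centered at $x_0$ in which the matrix $g$ of $\beta$ is the identity at $0$ and $\eta(0)$ is diagonal with $\lambda_1\geq\ldots\geq\lambda_n$. We can also arrange
\begin{equation}\label{coord}
\partial_1g(0)=\partial_{\bar1}g(0)=0.
\end{equation}
To do so, substitute $z_q+\frac12\sum s^q_{kl}z_kz_l$ for $z_q$, where $s^q_{1p}=s^q_{p1}=-\partial_1g_{p\bar q}(0)$ and the other $s^q_{kl}$ vanish. The coordinates can be taken with bounds independent of $x_0$. Put $W=\eta_{1\bar1}$. The function
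$$\Psi=\log W-\log g_{1\bar1}+aQ/N+\chi(v)$$
has a local maximum at $0$. We compute at this point, with $L=\sum F^k\partial_k\partial_{\bar k}$.

\emph{The term $\log W$.} Apply $\partial_1\partial_{\bar1}$ to the equation, regarded as an equation for the Hermitian matrix $g^{-1/2}\eta g^{-1/2}$. By \eqref{coord}, the derivatives $\partial_1$ and $\partial_1\partial_{\bar1}$ of this matrix are $\partial_1\eta$ and $\partial_1\partial_{\bar1}\eta+O(\lambda)$. Moreover
$$\partial_1\eta_{k\bar1}=W_k+O(1),\qquad\partial_1\partial_{\bar1}\eta_{k\bar k}=W_{k\bar k}+O(1).$$
Let
$$I=\{k:\ F^1<\theta F^k\ \text{ and }\ \lambda_k\geq-\theta\lambda\}.$$
All terms on the right of \eqref{concave} are nonnegative, so
$$LW\geq G_{1\bar1}-C\lambda\cF+\sum_{k\in I}\frac{F^k-F^1}{\lambda-\lambda_k}|W_k+O(1)|^2.$$
For $k\in I$ the quotient is at least $(1-2\theta)F^k/\lambda$. Also $|W_k+O(1)|^2\geq(1-\theta)|W_k|^2-C/\theta$. Since $\theta\lambda^2\geq1$, we get
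\begin{equation}\label{W}
L\log W\geq\frac{G_{1\bar1}}\lambda-C\cF-3\theta\sum_{k\in I}F^k\frac{|W_k|^2}{\lambda^2}-\sum_{k\notin I}F^k\frac{|W_k|^2}{\lambda^2}.
\end{equation}

\emph{The term $Q$.} Let $\nabla$ be the Chern connection and $T$ its torsion. Every closed real $(1,1)$-form $\gamma$ satisfies, with summation over $q$,
\begin{equation}\label{torsion}
\nabla_i\gamma_{k\bar l}=\nabla_k\gamma_{i\bar l}+T^q_{ki}\gamma_{q\bar l},\qquad
\nabla_{\bar l}\gamma_{i\bar k}=\nabla_{\bar k}\gamma_{i\bar l}+\overline{T^q_{kl}}\gamma_{i\bar q}.
\end{equation}
Put $E_k=|\nabla_k\partial v|^2+|\nabla_{\bar k}\partial v|^2$. Then
\begin{equation}\label{E}
|Q_k|^2\leq2NE_k,\qquad E_k\geq|v_{k\bar k}|^2\geq\lambda_k^2/2-C.
\end{equation}
Differentiating the equation once gives $\sum_kF^k\nabla_pv_{k\bar k}=G_p+O(\cF)$. By \eqref{torsion} and the Ricci identity, both $\nabla_k\nabla_{\bar k}v_p$ and $\nabla_{\bar k}\nabla_kv_p$ differ from $\nabla_pv_{k\bar k}$ by $O(\sqrt{E_k}+\sqrt N)$. Hence
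\begin{equation}\label{Q}
\begin{aligned}
LQ&\geq\sum F^kE_k+2\re\langle\partial G,\partial v\rangle-C\sum F^k(\sqrt{NE_k}+N)\\
&\geq\tfrac12\sum F^kE_k+2\re\langle\partial G,\partial v\rangle-CN\cF.
\end{aligned}
\end{equation}

\emph{The term $\chi(v)$.} By \eqref{facts} we have $Lv\leq G-\tau\cF$, so
\begin{equation}\label{chi}
L\chi(v)\geq A\tau\cF-2AG+\frac AR\sum F^k|v_k|^2.
\end{equation}

\emph{The terms containing $G$.} We have $G_{1\bar1}\geq jG(\lambda-|\omega_h|)$ and $2\re\langle\partial G,\partial v\rangle\geq-jG|\partial h|^2$. Therefore
\begin{equation}\label{G}
\begin{aligned}
&\frac{G_{1\bar1}}\lambda+\frac{2a}N\re\langle\partial G,\partial v\rangle-2AG\\
&\qquad\geq jG\Big(\frac12-\frac{|\omega_h|}\lambda-\frac{a|\partial h|^2}N\Big)\geq-1,
\end{aligned}
\end{equation}
where the last inequality holds under either (a) or (b).

\emph{Conclusion.} From $\Psi_k=0$, \eqref{E} and $6a^2=a/4$ we obtain
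$$\frac{|W_k|^2}{\lambda^2}\leq C+\frac{aE_k}{4N}+12A^2|v_k|^2.$$
Insert this in \eqref{W}. For $k\in I$ the term with $|v_k|^2$ is cancelled by \eqref{chi}, because $36\theta A^2=A/R$. Combining \eqref{W} and \eqref{E}--\eqref{G} gives
$$0\geq L\Psi\geq-1+(A\tau-C)\cF+\frac a{8N}\sum F^k\lambda_k^2-12A^2N\sum_{k\notin I}F^k.$$
Here $C$ does not depend on $A$ or $R$, and we fix $A\geq1$ with $A\tau\geq C+1$. If $k\notin I$, then $F^k\leq F^1\lambda_1^2/(\theta\lambda^2)$ or $F^k\leq F^k\lambda_k^2/(\theta\lambda)^2$. It follows that
$$0\geq\Big(\frac a{8N}-\frac{12nA^2N}{\theta^2\lambda^2}\Big)\sum F^k\lambda_k^2,$$
which bounds $\lambda/N$.
\end{proof}

\begin{lm}\label{gradient}
Let $v$ be smooth and $\omega$-$m$-subharmonic with $\osc v\leq R$. Suppose that $\Lambda\geq1$ and
$$F(\omega_v)\leq\Lambda,\qquad|dd^cv|\leq C_1(\Lambda+\sup|\partial v|^2).$$
Then $|\partial v|^2\leq C_2\Lambda$, where $C_2$ depends only on $M,\beta,R,C_1$ and an upper bound for $|\omega|$.
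\end{lm}

\begin{proof}
We use the Liouville theorem of \cite{dk2}: a bounded $m$-subharmonic function on Euclidean $\mathbb{C}^n$ with bounded gradient and zero Hessian measure is constant.

If the lemma fails, there are $\omega_i,v_i,\Lambda_i$ satisfying the hypotheses uniformly, such that $D_i=\max|\partial v_i|$ satisfies $D_i^2/\Lambda_i\to\infty$. Take uniformly controlled coordinates centered at a maximum point of $|\partial v_i|$, with $\beta$ standard at $0$. Put $V_i(z)=v_i(z/D_i)-v_i(0)$. The functions $V_i$ and their gradients and complex Hessians are uniformly bounded on balls which exhaust $\mathbb{C}^n$. By interior estimates for the Laplacian, a subsequence converges in $\mathcal{C}^1_{loc}$. The limit $V$ is bounded, has bounded gradient, and $|\partial V(0)|=1$.

On a fixed ball, the Euclidean eigenvalues of $dd^cV_i$ differ by $o(1)$ from the eigenvalues of $D_i^{-2}(\omega_i+dd^cv_i)$ with respect to $\beta$. The latter forms are bounded, lie in $\bG$, and have $F\leq\Lambda_i/D_i^2\to0$. So for suitable $\varepsilon_i\to0$ the functions $V_i+\varepsilon_i|z|^2$ are $m$-subharmonic on this ball for the Euclidean metric, and their Hessian densities tend to $0$ uniformly. The Hessian measure is continuous under uniform convergence \cite{b}. Thus $V$ is $m$-subharmonic with zero Hessian measure, and hence constant. This is a contradiction.
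\end{proof}

The following existence statement is not new (compare \cite{kn,sz}), but the two lemmas give it quickly in the form we need.

\begin{prp}\label{exist}
For $j\geq j_0$ and $h\in\mathcal{C}^\infty(M)$, equation \eqref{pen} has a smooth solution.
\end{prp}

\begin{proof}
Replace $h$ by $h_s=sh-(1-s)j^{-1}\log F(\omega)$, $s\in[0,1]$. For $s=0$ the function $v=0$ is a solution. The linearized operator $L-jG$ is invertible, so the set of $s$ for which there is a solution is open.

At a maximum of $v$ we have $G\leq F(\omega)$, and at a minimum $G\geq F(\omega)$. This bounds $v$ and $\log G$ independently of $s$. Apply Lemma \ref{second} with $N=\Lambda+\sup|\partial v|^2$, where $\Lambda$ is so large that (a) and $G\leq\Lambda$ hold everywhere. Together with Lemma \ref{gradient} this bounds $\partial v$ and $dd^cv$. So $\omega_v$ stays in a compact subset of $\Gamma$, and $G$ is uniformly Lipschitz. The Evans--Krylov type estimate of \cite{twwy} then bounds $v$ in $\mathcal{C}^{2,\varepsilon}$ for some $\varepsilon>0$, and the Schauder estimates give closedness.
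\end{proof}

\begin{proof}[Proof of Theorem \ref{env}]
Let $v_j$ solve \eqref{pen}, with right-hand side $G_j$. Put $P=P_\omega(h)$, so that $\min h\leq P\leq h$. At a maximum point $x_j$ of $v_j-h$ we have $\omega_{v_j}\leq\omega_h$. Hence
\begin{equation}\label{maxG}
\max G_j=G_j(x_j)\leq|\omega_h|(x_j).
\end{equation}
Thus $v_j-j^{-1}\log\max|\omega_h|$ lies below $h$, and therefore below $P$.

Conversely, let $\varphi\leq h$ be $\omega$-$m$-subharmonic, $\varphi\not\equiv-\infty$. Put $\varphi_j=(1-\frac1j)\varphi+\frac1j\min h\leq h$. At a maximum point of $\varphi_j-v_j$ we have $(1-\frac1j)\omega+dd^cv_j\in\bG$, so $G_j\geq F(\omega)/j\geq\tau/j$ there. Therefore $\varphi_j-v_j\leq j^{-1}\log(j/\tau)$ on $M$. Taking the supremum over $\varphi$ gives
$$v_j\geq P-R/j-j^{-1}\log(j/\tau).$$
So $v_j\to P$ uniformly. In particular $P$ is continuous and $\omega$-$m$-subharmonic, and $\osc v_j\leq R+1$ for large $j$. The compact set $S=\{P=h\}$ is nonempty, since otherwise a positive constant could be added to $P$.

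Put $\Lambda=1+\max_S|\omega_h|$ and $\ell=\max_S|\partial h|^2$. At a point of $S$ the function $h-P$ has a minimum, so $|\nabla h|$ there is at most the Lipschitz constant of $P$. Consequently $\ell\leq\liminf_j\sup|\partial v_j|^2$. Let $N_j=\Lambda+\sup|\partial v_j|^2$. For large $j$, condition (a) of Lemma \ref{second} holds with $N=N_j$ on the open set
$$U=\{|\omega_h|<\Lambda,\ |\partial h|^2<\ell+\tfrac12\}\supset S.$$
On the compact set $M\setminus U$ we have $P<h$. So $G_j$ tends to $0$ exponentially there, and (b) holds for large $j$. Together with \eqref{maxG} this also shows that $G_j\leq\Lambda$ on $M$ for large $j$. Lemmas \ref{second} and \ref{gradient} now give $|\partial v_j|^2+|dd^cv_j|\leq C\Lambda$ for all large $j$.
\end{proof}

\section{Approximation}

Theorem \ref{env} controls only $\partial v$ and $dd^cv$. To control all derivatives we run, for a short time, the heat flow of the operator $\Delta=\tr dd^c$. The next lemma bounds the resulting loss of positivity. It uses Hamilton's maximum principle for convex sets \cite{ha}, after a rotation of the frame which absorbs the first order torsion terms.

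\begin{lm}\label{heat}
Let $M$ be compact, let $v$ be smooth and $\omega$-$m$-subharmonic, and put $K=1+\sup|dd^cv|$. For $0\leq t\leq1$ the function $w_t=e^{t\Delta}v$ satisfies
$$|dd^cw_t|\leq CK,\qquad\omega+CKt\beta+dd^cw_t\in\bG,$$
where $C=C(M,\beta,\omega)$.
\end{lm}

\begin{proof}
Fix $x_0$ and holomorphic coordinates centered at $x_0$ which are unitary there. Let $w$ be smooth and $\gamma=dd^cw$. We write $\equiv$ for equality at $x_0$ up to $O(|\gamma(x_0)|)$, and we sum over repeated indices. By \eqref{torsion} and the Ricci identity,
\begin{align*}
(\Delta w)_{i\bar l}=\nabla_{\bar l}\nabla_i\gamma_{k\bar k}
&\equiv\nabla_k\nabla_{\bar l}\gamma_{i\bar k}+T^q_{ki}\nabla_{\bar l}\gamma_{q\bar k}\\
&\equiv\nabla_k\nabla_{\bar k}\gamma_{i\bar l}+\overline{T^q_{kl}}\nabla_k\gamma_{i\bar q}+T^q_{ki}\nabla_{\bar k}\gamma_{q\bar l}.
\end{align*}
With the matrices $(B_k)_{iq}=T^q_{ki}(x_0)$ this reads
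\begin{equation}\label{comm}
dd^c\Delta w\equiv\nabla_k\nabla_{\bar k}\gamma+B_k\nabla_{\bar k}\gamma+(\nabla_k\gamma)B_k^*.
\end{equation}
Extend the coordinate basis at $x_0$ to a smooth unitary frame whose connection matrix vanishes at $x_0$, and regard $\gamma$ as a matrix in this frame. The matrix $E=\exp(z_kB_k-\bar z_kB_k^*)$ is unitary. Applying $\Delta$ entry by entry, we get
\begin{align*}
\Delta(E\gamma E^*)\equiv{}&\nabla_k\nabla_{\bar k}\gamma+B_k\nabla_{\bar k}\gamma+(\nabla_k\gamma)B_k^*\\
&-(\nabla_{\bar k}\gamma)B_k-B_k^*\nabla_k\gamma.
\end{align*}
The entries of $(\nabla_{\bar k}\gamma)B_k$ are $T^l_{kq}\nabla_{\bar k}\gamma_{i\bar q}$. They are $\equiv0$, because $T^l_{kq}$ is antisymmetric in $k,q$, while $\nabla_{\bar k}\gamma_{i\bar q}\equiv\nabla_{\bar q}\gamma_{i\bar k}$. The last term is the adjoint of this one. So by \eqref{comm}, $\Delta(E\gamma E^*)\equiv dd^c\Delta w$.

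Thus near every $x_0$ there is a unitary frame, independent of $t$, in which the matrix $\eta$ of $\omega+dd^cw_t$ satisfies
\begin{equation}\label{system}
|\partial_t\eta-\Delta\eta|\leq C_0(1+|\eta|)\quad\text{at }x_0.
\end{equation}
The constant $C_0>0$ does not depend on $x_0$.

Let $\Phi$ be a convex, unitarily invariant, $1$-Lipschitz function of a Hermitian matrix, and let $y(t)$ be smooth. Suppose that $\Phi(\eta)-y$ attains its maximum over $M\times[0,t_0]$ at $(x_0,t_0)$, where $t_0>0$. Let $\sigma$ be a subgradient of $\Phi$ at $\eta(x_0,t_0)$, viewed as a linear functional. In the frame above, $\sigma(\eta)-y$ also has a local maximum at $(x_0,t_0)$ relative to $t\leq t_0$. Hence \eqref{system} gives
\begin{equation}\label{ode}
y'(t_0)\leq C_0(1+|\eta(x_0,t_0)|).
\end{equation}
First take $\Phi=1+|\cdot|$ and $y=2e^{2C_0t}\max(1+|\omega+dd^cv|)$. By \eqref{ode} there is no first time at which $\Phi(\eta)$ reaches $y$. So $1+|\eta|\leq C'K$ for $t\leq1$. Next take $\Phi=\dist(\cdot,\bG)$ and $y=2C_0C'Kt$. By \eqref{ode} the maximum of $\Phi(\eta)-y$ over $M\times[0,1]$ is attained at $t=0$, where it is zero. Hence $\eta+y\beta\in\bG$.
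\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau>0$ with $\omega-\tau\beta\in\bG$. Assume $0\leq u\leq R$ and write $\kappa=\kappa(\delta)$. Take a partition of unity $\{\theta_i\}$ whose supports have diameter at most $\delta$ and uniformly bounded overlap, with $|\nabla^k\theta_i|\leq C_k\delta^{-k}$. The function $h=\sum\theta_i\max_{\operatorname{supp}\theta_i}u$ satisfies
$$u\leq h\leq u+\kappa,\qquad\osc h\leq R,\qquad|\nabla^kh|\leq C_k\kappa\delta^{-k}\quad(k\geq1).$$
If $\sup|dd^ch|<\tau$, we take $\psi=h$.

Otherwise $1\leq C\kappa\delta^{-2}$. Since $u\leq P_\omega(h)\leq h$, Theorem \ref{env} gives a smooth $\omega$-$m$-subharmonic $v$ with
$$|v-u|\leq2\kappa,\qquad1+|dd^cv|\leq C\kappa\delta^{-2}.$$
Let $w_t=e^{t\Delta}v$ and $w=w_{\delta^2}$. By Lemma \ref{heat}, $|\partial_tw_t|\leq C\kappa\delta^{-2}$, so $|w_t-u|\leq C\kappa$ for $t\leq\delta^2$. The same lemma gives
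$$\omega+C'\kappa\beta+dd^cw\in\bG.$$
For fixed $x$, the solution $w_t-u(x)$ of the heat equation is bounded by $C\kappa$ on $B(x,\delta)\times[0,\delta^2]$. The rescaled interior parabolic estimates give $|\nabla^kw(x)|\leq C_k\kappa\delta^{-k}$ for $k\geq1$.

Put $s=(C'+1)\kappa/\tau$ and $\psi=w/(1+s)+C''\kappa$. Then
$$(1+s)(\omega+dd^c\psi)=(\omega+C'\kappa\beta+dd^cw)+s(\omega-\tau\beta)+\kappa\beta\in\Gamma.$$
Since $|w/(1+s)-u|\leq|w-u|+sR\leq C\kappa$, a suitable $C''$ gives \eqref{rate}.
\end{proof}

Let $\max_\varepsilon$ be the regularized maximum \cite[Lemma I.5.18]{de}. It is smooth, convex and nondecreasing in each variable, it commutes with adding a constant, and it lies between $\max$ and $\max+\varepsilon$. An argument which is at least $2\varepsilon$ below the largest one may be omitted. Its derivatives of order $l\geq1$ are $O(\varepsilon^{1-l})$. It preserves strict $m$-subharmonicity of smooth functions. We write $B_r=\{|z|<r\}$ for coordinate balls.

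\begin{proof}[Proof of Theorem \ref{local}]
By strictness $u$ is not constant on any ball. Subdividing a segment on which it is not constant, we get $\kappa=\kappa(\delta)\geq c\delta$ for small $\delta$.

Consider a chart containing $\overline{B_5}\subset\Omega'$, and $\varphi\in\mathcal{C}_0^\infty(B_2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_1$. The function $\tilde u=u+\varepsilon\varphi$ is $m$-subharmonic for $0\leq\varepsilon\leq\varepsilon_0$. Fix $A>\sup_{B_5}|u|+\varepsilon_0$ and $\theta\in\mathcal{C}_0^\infty(B_5)$ with $\theta=1$ on $B_4$. Put
$$U=\theta\cdot\big(\max\{\tilde u,A(|z|^2-9)\}-|z|^2\big).$$
Then $U=\tilde u-|z|^2$ on $B_2$, and for $|z|^2>10$ the function $U$ is smooth and independent of $\varepsilon$.

Embed $\overline{B_5}$ in a complex torus, extend $U$ by zero, and extend $\beta|_{B_5}$ to a Hermitian form on the torus. Choose a form $\omega\geq dd^c|z|^2$ on the torus, with equality on $B_2$, and so large outside $B_4$ that $\omega+dd^cU>0$ there. Then $U$ is $\omega$-$m$-subharmonic, and its modulus of continuity at $\delta$ is at most $C\kappa$. Apply Theorem \ref{main} to $U$ and add $|z|^2$. We obtain a smooth strictly $m$-subharmonic function $\tilde\psi$ on $B_2$ with
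$$u+\varepsilon\varphi\leq\tilde\psi\leq u+\varepsilon\varphi+C'\kappa,\qquad|\nabla^k\tilde\psi|\leq C_k\kappa\delta^{-k}.$$
The constants are independent of $\varepsilon$ and $\delta$.

We finish by Richberg's gluing. Cover $\overline\Omega$ by finitely many such balls $B_1^i$, with functions $\varphi_i,\tilde\psi_i$ and common constants $\varepsilon_0,C'$. For small $\delta$ we may take $\varepsilon=(C'+3)\kappa$. For $x\in\Omega$ define
$$\psi(x)=\max\nolimits_\kappa\{\tilde\psi_i(x):\ x\in B_2^i\}.$$
If $x\in B_2^i\setminus\operatorname{supp}\varphi_i$ and $x\in B_1^l$, then $\tilde\psi_i(x)\leq\tilde\psi_l(x)-3\kappa$. So $\tilde\psi_i$ plays no role near $\partial B_2^i$, and $\psi$ is smooth and strictly $m$-subharmonic. The bounds \eqref{rate} follow from the properties of $\max_\kappa$ and the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Assume $0\leq u\leq R$. Put $c=1+\max\tr\omega$ and $h_t=e^{t\Delta}u+ct$. Let $g\geq u$ be continuous. The function $u-e^{t\Delta}g-ct$ has no positive maximum on $M\times[0,1]$. Indeed, at such a point we would have both $\Delta e^{t\Delta}g\geq-\tr\omega$ and $\partial_te^{t\Delta}g\leq-c$. Letting $g$ decrease to $u$ gives $u\leq h_t$.

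By the semigroup property $h_t$ is then nondecreasing in $t$. Also $\lim_{t\to0}h_t\leq g$ for all $g$ as above, so $h_t$ decreases to $u$ as $t\to0$. For $0<t\leq1$ we have $\osc h_t\leq R$, and $|dd^ch_t|\leq C/t$ by the interior estimates. Moreover
$$\frac d{dt}\int_M(e^{t\Delta}u)\,\beta^n=n\int_M(e^{t\Delta}u)\,dd^c(\beta^{n-1})\leq C,$$
so $\int_M(h_t-u)\beta^n\leq Ct$.

Let $t=2^{-k}$. By Theorem \ref{env} there is a smooth strictly $\omega$-$m$-subharmonic $\psi_k$ with
$$P_\omega(h_t)+t\leq\psi_k\leq P_\omega(h_t)+2t,\qquad|\partial\psi_k|^2+|dd^c\psi_k|\leq C/t.$$
Since $u\leq P_\omega(h_{t/2})\leq P_\omega(h_t)\leq h_t$, these functions have the required properties.
\end{proof}

\section{Proof of Theorem \ref{holder}}

In this section $M$ is compact and $m\geq2$. We apply Theorem \ref{env} to a perturbation of the solution itself, with a form slightly smaller than $\beta$. On the contact set the equation then bounds the trace of the Hessian, by the following inequality.

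\begin{lm}\label{algebra}
Let $\eta\in\bG$ and let $\xi$ be a form with eigenvalues $b_1\geq\ldots\geq b_n>0$. Then
$$H_m(\eta+\xi)\geq c\,(b_1+\tr\eta)\,b_2\cdots b_m,\qquad c=c(n)>0.$$
\end{lm}

\begin{proof}
Write $\beta=\sum e_k$ and $\xi=\sum b_ke_k$, where $e_k=i\,dz_k\wedge d\bar z_k$. Put $e_J=\bigwedge_{k\in J}e_k$ and $a_k=\eta_{k\bar k}$. Let $a_q$ be the largest of the $a_k$, so that $a_q\geq\tr\eta/n\geq0$. Choose $J\subset\{1,\ldots,m\}\setminus\{q\}$ with $m-1$ elements, and choose $l\in J$. Put $\Sigma=\sum_{k\notin J}a_k$. This is a positive constant times $\eta\wedge e_J\wedge\beta^{n-m}/\beta^n$, so $\Sigma\geq0$ by \eqref{garding}.

Also $\eta^2\wedge e_{J\setminus\{l\}}\wedge\beta^{n-m}\geq0$. This says that the principal $2\times2$ minors of $\eta$ with indices outside $J\setminus\{l\}$ have a nonnegative sum. Dropping the off-diagonal entries does not decrease this sum, so
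$$0\leq2a_l\Sigma+\Sigma^2-\sum_{k\notin J}a_k^2\leq(n+2)a_q\Sigma-a_q^2.$$
Hence $\Sigma\geq\tr\eta/(n(n+2))$. Now expand $(\eta+\sum b_ke_k)^m\wedge\beta^{n-m}$. All terms are nonnegative by \eqref{garding}. We keep the two which contain $e_{\{1,\ldots,m\}}$ and $\eta\wedge e_J$, and use $\prod_{k\in J}b_k\geq b_2\cdots b_m$.
\end{proof}

For unbounded $f$ we use an auxiliary Monge--Amp\`ere equation, an idea which appears for Hessian equations in \cite{dk1,gl2}. The next lemma is a smooth version of \cite[Lemma 2.1]{gl1}.

\begin{lm}\label{aux}
Let $1<q\leq\infty$. There is $c=c(M,\beta,q)>0$ such that for every smooth $g>0$ with $\|g\|_{L^q}\leq1$ there is $\rho\in\mathcal{C}^\infty(M)$ with
$$-1\leq\rho\leq0,\qquad\beta+dd^c\rho\geq0,\qquad(\beta+dd^c\rho)^n\geq cg\beta^n.$$
\end{lm}

\begin{proof}
Cover $M$ by finitely many coordinate balls $B_1^i$ whose charts contain $\overline{B_3^i}$. On $B_3^i$ the equation $(dd^c\varphi)^n=g\beta^n$ with zero boundary values has a smooth plurisubharmonic solution \cite{ckns}. By \cite{ko}, $-A\leq\varphi\leq0$ with $A=A(M,\beta,q)$. The regularized maximum $\max_1\{\varphi,(A+2)(|z|^2-4)\}$ equals $\varphi$ on $B_1^i$, and equals its second argument for $|z|^2\geq5$. Multiply it by a fixed cut-off function in $B^i_3$ which is $1$ for $|z|^2\leq6$. We get $\varphi_i\in\mathcal{C}^\infty(M)$ with $|\varphi_i|\leq C$, $dd^c\varphi_i\geq-C\beta$, and $\varphi_i=\varphi$ on $B_1^i$. Take $\rho=\varepsilon\sum\varphi_i-\frac12$, with $\varepsilon>0$ small and independent of $g$. Then $\beta+dd^c\rho\geq\varepsilon dd^c\varphi_i$ on $B_1^i$.
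\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
We use the following known facts about continuous $\beta$-$m$-subharmonic functions and their Hessian measures $\mathcal{H}(u)=(\beta+dd^cu)^m\wedge\beta^{n-m}$.
\begin{itemize}
\item[(H1)] The operator $\mathcal{H}$ is weakly continuous under uniform convergence, and $\|u-\sup u\|_{L^1}\leq C(M,\beta)$ \cite{kn}.
\item[(H2)] If $\mathcal{H}(u)=f\beta^n$ and $p>n/m$, then $\osc u$ is bounded in terms of $M,\beta,p$ and an upper bound for $\|f\|_{L^p}$ (\cite{kn}, \cite[Theorem B]{fa}).
\item[(H3)] If $\mathcal{H}(u)\leq c\,\mathcal{H}(v)$ on $\{u<v\}$ for some $c\in[0,1)$, then $u\geq v$ \cite[Section 2]{gl2}. In particular $\mathcal{H}(u)$ is never the zero measure.
\end{itemize}

\emph{Step 1: parts (i) and (ii) for smooth $u$ with $f>0$.} By (H2) we may assume $0\leq u\leq R$ with $R$ under control. In case (i) choose $s\in(n/m,p)$ with $\alpha(s)=\alpha$. Lemma \ref{aux} with $q=p/s$ and $g=f^s/\|f\|_{L^p}^s$ gives $\rho$ with
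$$(\beta+dd^c\rho)^n\geq cf^s\beta^n.$$
In case (ii) put $\rho=0$ and $\alpha=2/m$.

For $0<t\leq1/4$ let $h=u-t\rho$ and $P_t=P_{(1-2t)\beta}(h)$. Then
\begin{equation}\label{close}
(1-2t)u\leq P_t\leq u+t.
\end{equation}
Consider a point where $P_t=h$. There $h$ touches $P_t$ from above, so $\eta=(1-2t)\beta+dd^ch\in\bG$. We have
$$\beta+dd^cu=\eta+\xi,\qquad\text{where }\xi=t(2\beta+dd^c\rho)\geq t\beta.$$
Let $b_1\geq\ldots\geq b_n$ be the eigenvalues of $\xi$, and put
$$X=b_1+\tr\eta,\qquad b=(b_2\cdots b_m)^{1/(m-1)}.$$
Then $t\leq b\leq X$, and $f\geq cXb^{m-1}$ by Lemma \ref{algebra}. We claim that
\begin{equation}\label{contact}
X\leq Ct^{1-2/\alpha}.
\end{equation}
In case (ii) this is immediate. In case (i) we also have
$$ct^nf^s\leq b_1\cdots b_n\leq Xb^{n-1}.$$
Eliminating $f$ gives
$$X^{s-1}\,b^{(ms-n)-(s-1)}\leq Ct^{-n}.$$
If the exponent of $b$ is nonnegative we use $b\geq t$, and otherwise we use $b\leq X$. In both cases
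$$(X/t)^{\min\{s-1,\ ms-n\}}\leq Ct^{-ms}.$$
The minimum equals $ms\,\alpha(s)/2$, which proves \eqref{contact}.

Since $H_2(\eta)\geq0$, we have $|\eta|\leq\tr\eta\leq X$. For $k\geq1$ take $t=2^{-k\alpha}/4$. Theorem \ref{env} with $\tau=1/2$, together with \eqref{close} and \eqref{contact}, gives a smooth function $w_k$ with
$$|w_k-u|\leq C2^{-k\alpha},\qquad|\Delta w_k|\leq C2^{k(2-\alpha)}.$$
These bounds also hold for $w_0=0$. We conclude by dyadic interpolation, as in \cite{hz}. The interior gradient estimate
$$\sup|\nabla w|\leq C(r^{-1}\sup|w|+r\sup|\Delta w|),\qquad0<r\leq1,$$
gives $|\nabla(w_l-w_{l-1})|\leq C2^{l(1-\alpha)}$. So for $d(x,y)\leq2^{-k}$,
$$|u(x)-u(y)|\leq C2^{-k\alpha}+C2^{-k}\sum_{l=1}^k2^{l(1-\alpha)}.$$
This is at most $C2^{-k\alpha}$ if $\alpha<1$, and at most $C(k+1)2^{-k}$ if $\alpha=1$.

\emph{Step 2: weak solutions.} Normalize $\sup u=0$. Let $j_0$ correspond to $\omega=\beta$, and put $J=mj_0$ and $\mu=e^{-Ju}f$. By (H2) the norm $\|\mu\|_{L^p}$ is under control, and by (H3) $\mu\not\equiv0$. Take smooth $\mu_i>0$ with $\mu_i\to\mu$ in $L^1$ and $\|\mu_i\|_{L^p}\leq\|\mu\|_{L^p}+1$. By Proposition \ref{exist} there are smooth $\beta$-$m$-subharmonic $u_i$ with $\mathcal{H}(u_i)=e^{Ju_i}\mu_i\beta^n$.

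Let $\nu$ be a smooth volume form with $\int\Delta w\,d\nu=0$ for all smooth $w$ \cite{gau}. Maclaurin's inequality $F\leq\tr/n$ gives
$$\int_M e^{j_0u_i}\mu_i^{1/m}\,d\nu\leq\nu(M).$$
For large $i$ we have $\mu_i\geq c$ on a set of measure at least $c$, with $c>0$ independent of $i$. By (H1), $u_i\geq\sup u_i-C$ on at least half of this set. Hence $\sup u_i$ is bounded above.

By (H2) and Step 1, a subsequence of $u_i-\sup u_i$ converges uniformly. Along it $\sup u_i$ is bounded below, since otherwise the limit would have zero Hessian measure. So a further subsequence of $u_i$ converges uniformly to some $v$ with $\mathcal{H}(v)=e^{Jv}\mu\beta^n$. For $\varepsilon>0$ we have $\mathcal{H}(u)\leq e^{-J\varepsilon}\mathcal{H}(v)$ on $\{u<v-\varepsilon\}$, and likewise with $u$ and $v$ interchanged. By (H3), $v=u$. In particular $\|e^{Ju_i}\mu_i\|_{L^p}\leq2(\|\mu\|_{L^p}+1)$ for large $i$ in the subsequence. The estimates of Step 1 for $u_i$ now pass to the limit, with the stated dependence of constants.

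\emph{Step 3: part (iii).} Fix $a\in(\alpha(p),\alpha)$. On a small coordinate ball $B$ write $\beta=dd^c\varphi$, with $\varphi=|z|^2+O(|z|^3)$ and $\varphi\geq|z|^2/2$. Take $s_0>0$ such that $Z=\{\varphi\leq s_0\}\Subset B$. Let $\chi$ be smooth, convex and nondecreasing, constant near $0$, with $\chi(s)=s$ for $s\geq s_0$. Extend $u_0=\chi(\varphi)-\varphi$ by zero to $M$. The form $\beta+dd^cu_0$ is semipositive, vanishes near $0$, and equals $\beta$ outside $Z$.

For an integer $k\geq1$ put $r=(|z_1|^2+|z'|^{2k})^{1/2}$, where $z'=(z_2,\ldots,z_n)$. Since $\log r$ is plurisubharmonic, so is $r^a$, and $r^a$ is smooth away from $0$. Let $\theta\in\mathcal{C}_0^\infty(B)$ equal $1$ near $Z$. For small $\varepsilon>0$ the function
$$u=u_0+\varepsilon\theta r^a$$
is continuous, $\beta$-plurisubharmonic and smooth away from $0$. It is not in $\mathcal{C}^{0,\alpha}$, as one sees on the $z_1$-axis. Since $u$ is bounded, $\mathcal{H}(u)$ has no atom at $0$. So $\mathcal{H}(u)=f\beta^n$ with $f$ smooth away from $0$.

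Near $0$ we have $\beta+dd^cu=\varepsilon dd^cr^a$. Homogeneity under $(z_1,z')\mapsto(\sigma z_1,\sigma^{1/k}z')$, $\sigma>0$, gives
$$0\leq dd^cr^a\leq Cr^a\big(r^{-2}dd^c|z_1|^2+r^{-2/k}dd^c|z'|^2\big).$$
Hence $f\leq Cr^{ma-2-2(m-1)/k}$ near $0$. The set $\{r<\sigma\}$ has volume $O(\sigma^{2+2(n-1)/k})$. Therefore $f\in L^p$ provided that
$$ma-2-\frac{2(m-1)}k+\frac1p\Big(2+\frac{2(n-1)}k\Big)>0.$$
If $a>2-\frac{2n}{mp}$, this holds for $k=1$. If $a>\frac2m(1-\frac1p)$, it holds for large $k$. One of these cases occurs because $a>\alpha(p)$.
\end{proof}

\end{document}
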